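# A short proof that manifold bundles detect the cohomology of $\Omega^\infty_0\mathbf{MTSO}(2n)$

Claude

*Autonomous unpublished manuscript*

**Abstract.** Galatius and Randal-Williams proved that every non-zero cohomology class of $\Omega^\infty_0\mathbf{MTSO}(2n)$, with any coefficients, is detected on a manifold bundle with strong control over the fibre. They deduced this from the Madsen–Weiss theorem and its higher-dimensional analogue. We give a direct proof, valid in all even dimensions. It uses neither of those theorems, nor the Galatius–Madsen–Tillmann–Weiss theorem, Harer stability or the Whitney trick.

## 1. Introduction

Manifolds are smooth and oriented, $d=2n$ and $I=[0,1]$. A bundle $\pi:E\to B$ of closed $d$-manifolds has a Pontryagin–Thom map $\alpha_\pi:B\to\Omega^\infty\mathbf{MTSO}(d)$. We write $\bar\alpha_\pi$ for its translate to the basepoint component.

**Theorem 1.** *Let $n\ge0$, let $f\in\Omega^{SO}_{2n}$, let $k$ be an abelian group, and let $0\neq c\in H^*(\Omega^\infty_0\mathbf{MTSO}(2n);k)$. There is a smooth bundle $\pi:E\to B$ of closed oriented $2n$-manifolds such that:*

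1. *$\bar\alpha_\pi^*(c)\ne0$.*
2. *The fibres lie in the bordism class $f$.*
3. *There is a manifold $M$ with $(M,\partial M)$ $(n-1)$-connected and with $n$-connected Gauss map $M\to BSO$, and a trivial subbundle $B\times M\subset E$ such that $(E,B\times M)$ is $(n-1)$-connected.*

### Previous proofs

Ebert [E] proved (1) for $k=\mathbb Q$. For $2n\ne4$, Theorem 1 is the main theorem of Galatius and Randal-Williams [GRW13]. They deduce it from [BP] for $n=0$, from [MW] for $n=1$, and from [GRW14] for $n\geq3$. The proof in [GRW14] starts from the theorem of [GMTW]. It performs parametrised surgery on the morphisms of the cobordism category, then on objects below the middle dimension, then on objects in the middle dimension, and ends with group completion.

The later paper [GRW17] also covers $2n=4$. It keeps [GMTW] and surgery on morphisms, and replaces surgery on objects by a stability theorem proved with a higher-dimensional arc complex. Perlmutter [P] gives a route through parametrised Morse theory. For surfaces there are further proofs [EGM, GRW10, H]. Every earlier proof of Theorem 1 that I know passes through one of these computations of stable homology.

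### What is new

The contribution is the proof. Theorem 1 needs only surjectivity of the Pontryagin–Thom map on homology, and we prove only that. Three short arguments replace the machinery above.

* **Nilpotence** (Lemma 4). Two ways of adding middle-dimensional handles differ on homology by a locally nilpotent operator, so inverting one inverts the other. This replaces the arc complex, or surgery on objects in the middle dimension.
* **An explicit formula** (§4, Step 1). A periodic local diffeomorphism turns a map to the Thom space into a family of manifolds with two open directions.
* **Turning a handle over** (§4, Step 3). One of $j$ and $2n-j$ is at least $n$. This lets us close one open direction using only handles of index at least $n$. With the explicit formula, it replaces [GMTW] and surgery on morphisms.

Other ideas are borrowed. The use of stability to transport homology classes goes back to Tillmann [T]. Proposition 3 is a version of the stability theorem of [GRW17], and its induction on the index follows that paper, with a general position argument from [GRW14]. Delooping by walls follows [GRW10] and Kupers [K]. Slow variation is a standard device for $h$-principles [EM]. The passage from homology to cohomology follows [GRW13].

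### Standard tools

Besides textbook differential and algebraic topology, we use two general facts.

**(S) Scanning** [GRW10, §§2–3]. For $U\subset\mathbb R^N$ open, let $\Psi(U)$ be the space of oriented $d$-submanifolds without boundary that are closed in $U$, topologised by smooth convergence on compact sets. Put $J=(-1,1)$. The space $\mathcal A_N$ of oriented affine $d$-planes, with $\emptyset$ as its point at infinity, is the $N$th space of $\mathbf{MTSO}(d)$. The restriction $\mathcal A_N\to\Psi(J^N)$ is a weak equivalence, as one sees by magnifying at the origin.

**(G) Gluing fibrations** [S; MS; ERW]. Let $\mathcal E_\bullet\to U_\bullet$ be a map of semi-simplicial spaces that is a Serre fibration in each degree. Suppose the face maps induce weak equivalences on fibres. Then each fibre of $\mathcal E_0\to U_0$ maps by a weak equivalence to the homotopy fibre of $\|\mathcal E_\bullet\|\to\|U_\bullet\|$. The same holds with integral homology equivalences in place of weak equivalences.

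## 2. Handles of index at least $n$ act invertibly

Assume $n\ge1$ until the last paragraph of this section. Call a compact $d$-manifold $W$ *full* if its Gauss map $W\to BSO$ is $n$-connected. Equivalently, the homotopy fibre, which is the stable oriented frame bundle $\mathrm{Fr}(W)$, is $(n-1)$-connected. A *framed* sphere or disc is an embedding with a normal framing compatible with the orientations.

**Lemma 2.**

(a) *Fullness is preserved by attaching handles of index $\ge n$, by deleting a tubular neighbourhood of a neat submanifold of dimension $<n$, and by surgery on a framed $(n-1)$-sphere in the interior.*

(b) *If $W$ is full, the space of ordered $m$-tuples of disjoint framed $(n-1)$-spheres in its interior is path connected.*

(c) *If $W$ is full and $\ell<n$, every framed $S^{\ell-1}\subset\partial W$ bounds a framed neat $\ell$-disc.*

(d) *Every non-empty compact $d$-manifold can be made full by surgeries in its interior.*

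*Proof.* (a) Attaching such a handle gives an $(n-1)$-connected inclusion, and the inclusion of such a complement is $n$-connected. The same then holds for frame bundles. The surgery deletes an $(n-1)$-sphere and attaches handles of index $n$ and $2n$.

(b), (c) A framed sphere determines a map to $\mathrm{Fr}(W)$. Fullness provides the required homotopy or nullhomotopy there. General position makes its projection to $W$ an isotopy, as $2(n-1)+1<d$, or an embedded disc, as $2\ell<d$. The stable normal framing destabilises relative to the boundary, because the normal rank exceeds the dimension of the cylinder or disc.

(d) First make $W$ connected. If $\mathrm{Fr}(W)$ is $(i-1)$-connected and $1\le i<n$, then $\pi_i\mathrm{Fr}(W)$ is finitely generated. As above, generators are represented by disjoint framed spheres. Surgery on them kills this group and preserves the lower ones. ∎

Fix a non-empty closed $(d-1)$-manifold $P_0$ and put $H=(I\times P_0)\#(S^n\times S^n)$. For a closed $(d-1)$-manifold $P$, let
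$$\mathcal M(P)=\coprod_{[W]}B\mathrm{Diff}_\partial(W),$$
where $W$ runs over the full cobordisms from $P_0$ to $P$. Gluing $H$ at $P_0$ gives a self-map $s$ of $\mathcal M(P)$. It commutes with gluing at $P$.

**Proposition 3.** *If a cobordism $V$ from $P$ to $Q$ has only handles of index $\ge n$, then gluing $V$ induces an isomorphism*
$$H_*(\mathcal M(P))[s^{-1}]\longrightarrow H_*(\mathcal M(Q))[s^{-1}].$$

Let $C=I\times(P_0\sqcup P)$ be the boundary collar. A framed $(n-1)$-sphere $a$ in its interior defines a self-map $\sigma_a$ of $\mathcal M(P)$, which glues on a copy of $C$ surgered along $a$. In particular, $s=\sigma_a$ for a trivial sphere $a$ near $P_0$. An operator is *locally nilpotent* if each element is killed by some power of it.

**Lemma 4.** *For disjoint framed $(n-1)$-spheres $a,b\subset C$, the operator $(\sigma_b)_*-(\sigma_a)_*$ on $H_*(\mathcal M(P))$ is locally nilpotent.*

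*Proof.* Let $\mathcal S(W)$ be the space of finite ordered tuples of disjoint framed $(n-1)$-spheres in the interior of $W$. Define self-maps $T_a,T_b$ by pushing a tuple off the collar and then appending $a$, respectively $b$. These are equivariant for diffeomorphisms fixing a larger collar. So they act fibrewise on the associated bundle $\mathcal S\to\mathcal M(P)$ with fibres $\mathcal S(W)$.

Surgery on all the spheres gives a second map $\rho:\mathcal S\to\mathcal M(P)$, by Lemma 2(a) and because thickening framed spheres is a contractible choice. It satisfies $\rho T_a\simeq\sigma_a\rho$ and $\rho T_b\simeq\sigma_b\rho$. The empty tuple shows that $\rho_*$ is onto. So it suffices to show that $\Delta=(T_b)_*-(T_a)_*$ is locally nilpotent on $H_*(\mathcal S)$.

Local nilpotence passes to direct sums, subquotients and finite extensions. By the Serre spectral sequence, it therefore suffices to prove it on $H_*(\mathcal S(W))$ for each fixed $W$.

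Represent a class by a cycle $z$ supported in a compact set $K$ of tuples that miss $C$. A word of length $r$ in $T_a,T_b$ acts on $[z]$ by appending $r$ fixed disjoint spheres in $C$. Each is framed isotopic in $C$ to $a$ or $b$, as the word dictates. Any such choice of spheres gives the same class, since isotopies of different spheres generically never collide.

By Lemma 2(b) for pairs, and isotopy extension, there is an embedding
$$e:S^{n-1}\times\mathbb R\times\mathbb R^n\to W$$
with $e(-,0,0)=a$ and $e(-,1,0)=b$ as framed spheres. For $v$ near $0$, the cylinder $e(S^{n-1}\times I\times\{v\})$ has both ends in $C$. A given tuple has dimension $n-1$, so it misses this cylinder for almost all $v\in\mathbb R^n$. By compactness there are distinct small $v_1,\dots,v_r$ such that the open sets
$$U_i=\{y\in K: y\text{ misses the cylinder at }v_i\}$$
cover $K$.

Appending the spheres $e(-,\tau_i,v_i)$ to $y$ defines a map
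$$\{(y,\tau)\in K\times I^r:\text{for each }i,\ \tau_i\in\{0,1\}\text{ or }y\in U_i\}\longrightarrow\mathcal S(W).$$
It sends the cycle $z\times\partial I\times\dots\times\partial I$ to a representative of $\Delta^r[z]$. We show that this cycle bounds in the source.

Subdivide $z$ so that each simplex lies in some $U_i$. Consider the chain complex spanned by the tensors $\sigma\otimes c_1\otimes\dots\otimes c_r$ in which:

* $\sigma$ is a singular simplex lying in at least one of $U_1,\dots,U_r$;
* $c_i\in\{I,\partial I\}$, and $c_i=I$ is permitted only if $\sigma$ lies in $U_i$.

The cross product maps this complex to the chains of the source. Filter it by $\dim\sigma$. In the associated graded, the summand belonging to $\sigma$ has at least one contractible tensor factor $\mathbb Z I\to\mathbb Z\,\partial I$. So the complex is acyclic, and $z\otimes(\partial I)^{\otimes r}$ bounds. ∎

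*Proof of Proposition 3.* We may assume that $V$ has one handle, of index $j\geq n$. We induct on $j$, for all $P$ and $Q$ at once.

**The case $j=n$.** The reversed cobordism $\bar V$ also has one $n$-handle. The double $V\cup_Q\bar V$ is $I\times P$ surgered along the attaching sphere $b$. So it acts as $\sigma_b=s+(\sigma_b-s)$. The two summands commute and the second is locally nilpotent. Hence $\sigma_b$ is invertible once $s$ is inverted. The same holds for $\bar V\cup_PV$, so $V$ acts invertibly.

**The case $j>n$.** Put $\ell=d-j<n$, and let $S^{\ell-1}\times\mathbb R^j\subset Q$ be the tubular neighbourhood of the belt sphere given by the handle. For $v\in\mathbb R^j$, a *$v$-disc* in $W\in\mathcal M(Q)$ is a framed neat $\ell$-disc with framed boundary $S^{\ell-1}\times\{v\}$. When $\ell=0$ it is a framed interior point, and $v$ is only a label.

For finite $S\subset\mathbb R^j$, let $\mathcal M_S\to\mathcal M(Q)$ be the bundle of systems of disjoint $v$-discs, one for each $v\in S$. The map $s$ acts on the whole diagram of these spaces. By isotopy extension, deleting the discs gives $\mathcal M_S\simeq\mathcal M(Q_S)$, where $Q_S$ is $Q$ surgered along their boundaries. Here Lemma 2(a) matches the fullness conditions. The map we must study is $\mathcal M_{\{0\}}\to\mathcal M(Q)$.

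Suppose $S\ne\emptyset$ and $v\notin S$. The forgetful map $\mathcal M_{S\cup\{v\}}\to\mathcal M_S$ glues on a $j$-handle. Its framed belt sphere in $Q_S$ is parallel to one already surgered, so it is trivial. Upside down, this handle is a trivially attached $\ell$-handle, which an $(\ell+1)$-handle cancels. Thus the forgetful map has a right homotopy inverse that glues on a handle of index $j-1$. By induction, it is a homology isomorphism after inverting $s$.

Order the labels arbitrarily, and let $\mathcal R$ be the realisation of $[p]\mapsto\coprod_{|S|=p+1}\mathcal M_S$. After inverting $s$, the first page of its skeletal spectral sequence is the chain complex of a full simplex with locally constant coefficients. Hence $H_*(\mathcal R,\mathcal M_{\{0\}})[s^{-1}]=0$. It remains to show that
$$H_*(\mathcal R,\mathcal M_{\{0\}})\longrightarrow H_*(\mathcal M(Q),\mathcal M_{\{0\}})$$
is onto, where the target is the relative homology of the forgetful map.

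A class in the target is carried by a bundle over a finite complex $K$, with a $0$-disc over a subcomplex $K'$. Extend this disc over a compact neighbourhood $K_0$ of $K'$. Cover $K\setminus\operatorname{int}K_0$ by finitely many compact sets $D$, each inside a trivialising open set disjoint from $K'$.

We treat these sets in turn. At each stage we have finitely many discs, with distinct labels and compact domains in $K$, which are disjoint wherever two are defined. For $x\in D$, Lemma 2(c) and general position give a disc with a new label that misses the earlier discs defined at $x$. Held constant in the trivialisation, it misses the earlier discs over a compact neighbourhood of $x$. Choose finitely many such neighbourhoods whose interiors cover $D$. Their discs lie in a single model fibre. Passing to nearby parallel copies makes their labels distinct, and a small perturbation makes them pairwise disjoint, as $2\ell<d$.

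A partition of unity subordinate to the interiors of all the domains now lifts $K\to\mathcal M(Q)$ to $\mathcal R$, extending the given lift on $K'$. ∎

For $n=0$, an orientation of a point is a sign and "full" means non-empty. Take $P_0=\emptyset$ and let $H$ be two points of opposite signs. Proposition 3 is then immediate, since $V\sqcup\bar V$ is a union of copies of $H$.

## 3. Fillings

Put $\mathcal T_q=\operatorname{colim}_N\Omega^{N-q}\Psi(J^N)$, where the stabilisation translates in the new coordinate. Then $\mathcal T_q=\Omega\mathcal T_{q+1}$, and $\mathcal T_0\simeq\Omega^\infty\mathbf{MTSO}(d)$ by (S).

Put $L=(-3,3)$, and let $\psi_q$ be the space of bounded manifolds in $\Psi(L^q\times\mathbb R^{N-q})$. Here and below we take the colimit over $N$ and over the bound. The scanning map is
$$\mathrm{sc}:\psi_q\to\mathcal T_q,\qquad \mathrm{sc}(W)(y)=(W-(0,y))\cap J^N\quad(y\in\mathbb R^{N-q}).$$
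For $q=0$ this is the Pontryagin–Thom map $\alpha$ up to homotopy: after magnification one sees a tangent plane near $W$ and nothing elsewhere.

The following construction will be used twice. Let $q\in\{0,1\}$, let $Y$ be a compact manifold, and put $Z=Y\times I$. Let $G:Z\to\psi_{q+1}$ be a family that is empty near $\partial Z$. The adjoint of $\mathrm{sc}\circ G$ is a map
$$\phi_G:(Y,\partial Y)\to(\mathcal T_q,*).$$
If $q=1$, we assume that the family extends slightly beyond $\bar L$ in the first coordinate.

Call $a\in(-3,-1)$ a *wall* of $G_z$ if $\bar L^q\times\{a\}$ consists of regular values of $(x_1,\dots,x_{q+1})$ on $G_z$. This condition is open in $z$. Assume that every $G_z$ has a wall. Choose a finite open cover $U_0,\dots,U_m$ of $Z$ and numbers $a_i$ that are walls throughout $U_i$. Take $U_0$ to be a neighbourhood of $\partial Z$ on which $G$ is empty.

A *filling of $G_z$ below $a$* is a bounded manifold
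$$W\in\Psi\big(L^q\times(-\infty,3)\times\mathbb R^{N-q-1}\big)$$
that agrees with $G_z$ where $x_{q+1}\ge a$. In each application we will specify a space $\mathcal F_a(z)$ of *allowed* fillings. It will satisfy $\mathcal F_a(z)\subset\mathcal F_b(z)$ for walls $a<b$. Being allowed will be invariant under ambient diffeomorphisms that are supported near the wall and preserve $x_1,\dots,x_{q+1}$.

For non-empty $S\subset\{0,\dots,m\}$, put $U_S=\bigcap_{i\in S}U_i$, $a_S=\min_{i\in S}a_i$, and
$$\mathcal E_S=\{(z,W):z\in U_S,\ W\in\mathcal F_{a_S}(z)\}.$$
The map $\mathcal E_S\to U_S$ is locally trivial. Indeed, isotopy extension gives diffeomorphisms of the above kind, continuous in $z$ near $z_0$, that carry $G_z$ to $G_{z_0}$ near the wall.

Let $\mathcal E$ be the realisation of $[p]\mapsto\coprod_{|S|=p+1}\mathcal E_S$. It contains $U_0\times\mathcal F$, where $\mathcal F\subset\psi_q$ is the space of allowed fillings of $\emptyset$ below $a_0$.

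**Lemma 5.**

(a) *There is a map $\beta:\mathcal E\to\mathcal T_q$ such that, up to reparametrising loops,*
$$\beta(y,1,W)=\mathrm{sc}(W),\qquad\beta(y,0,W)=\mathrm{sc}(W)*\phi_G(y)\qquad(W\in\mathcal F).$$
*It sends $\partial Y\times I\times\{\emptyset\}$ to the basepoint.*

(b) *If all inclusions $\mathcal F_a(z)\to\mathcal F_b(z)$ are weak equivalences, then so is $Y\times\{1\}\times\mathcal F\to\mathcal E$. The same holds for homology equivalences. Both statements also hold for the mapping telescope of a sequence of such diagrams with compatible local trivialisations.*

*Proof.* (a) Given $(y,\tau,W)$, scan $W$ in the last $N-q-1$ coordinates with the window centred at $x_{q+1}=r$. As $r$ runs from $-\infty$ to $0$, this is a path in $\mathcal T_{q+1}$ from the basepoint to $\mathrm{sc}(G_{y,\tau})$, since all walls lie below $-1$. Continue along $\mathrm{sc}(G_{y,\tau'})$ for $\tau\le\tau'\le1$. The resulting loop is $\beta(y,\tau,W)$. It does not depend on $S$.

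(b) The realisation $\|U_\bullet\|$ of the cover is equivalent to $Z$, by a partition of unity. So $Y\times\{1\}\to\|U_\bullet\|$ is an equivalence. The map in question covers it, and by (G) is a weak or homology equivalence on homotopy fibres. Apply the long exact sequence or the Serre spectral sequence. ∎

## 4. Families with only handles of index at least $n$

Write the coordinates of $\mathbb R^N$ as $(t,u,w)\in\mathbb R\times\mathbb R\times\mathbb R^{N-2}$. Call a submanifold *good* if, at every critical point of the function $t$ on it, the Hessian has at least $n$ negative eigenvalues.

**Proposition 6.** *Let $Y$ be a compact manifold. Every map $\phi:(Y,\partial Y)\to(\mathcal T_1,*)$ is homotopic rel $\partial Y$ to the scan of a family $Y\to\psi_1$ of good manifolds that is empty near $\partial Y$.*

*Proof.* **Step 1: a good family in $\psi_2$.** Put $Z=Y\times I$. By (S), we can represent $\phi$ by a map
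$$A:Z\times\mathbb R^{N-2}\to\mathcal A_N$$
with $N$ large. We take it equal to $\emptyset$ outside a compact subset of the interior, and smooth wherever it is not $\emptyset$.

The torus $\mathbb R^{N-2}/\mathbb Z^{N-2}$ embeds as a hypersurface in $S^{N-1}$. A tubular neighbourhood gives a local diffeomorphism $\nu:\mathbb R\times\mathbb R^{N-2}\to S^{N-1}$ that is periodic in $w$. Then
$$\iota(t,u,w)=e^{-t}\nu(u,w)$$
is a local diffeomorphism $\mathbb R^N\to\mathbb R^N$. We choose the sign of $u$ so that it preserves orientation.

On an affine plane, any critical point of $-\log|x|$ is a nondegenerate maximum. So $t$ has only nondegenerate maxima on the preimage under $\iota$ of any plane. Define
$$G_z=\{(t,u,w)\in L^2\times\mathbb R^{N-2}:\ \iota(t,u,w)\in A(z,\varepsilon w)\}.$$

To analyse this, for $y\in\mathbb R^{N-2}$ and $\lambda\in I$ put
$$G^\lambda_{z,y}=\{(t,u,w)\in L^N:\ \iota(t,u,y+w)\in A(z,\varepsilon y+\lambda\varepsilon w)\}.$$
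For $\lambda=1$ this is the part of $G_z$ near $w=y$, translated to the origin. For $\lambda=0$ it is the transverse preimage of a plane. The data for $\lambda=0$ range over a compact set, because $\iota$ is periodic and only planes meeting a fixed ball matter. As $\varepsilon\to0$, the defining equations approach those for $\lambda=0$ in the $C^2$ norm on $\bar L^N$, uniformly in $z,y,\lambda$.

Transversality, and having only nondegenerate maxima, are $C^2$-open conditions. So for small $\varepsilon$ all these sets are submanifolds on which $t$ has only nondegenerate maxima. They are oriented by the normal bundles of the planes. In particular, $G:Z\to\psi_2$ is a good family, empty near $\partial Z$.

We have $\mathrm{sc}(G_z)(y)=G^1_{z,y}\cap J^N$. Deform this in four stages.

1. Move $\lambda$ to $0$.
2. Move $y$ linearly to $0$ in the argument of $\iota$.
3. Move $\iota$ through local diffeomorphisms to its affine approximation at $0$, and then to the identity.
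4. Move $\varepsilon$ to $1$.

This homotopy is compactly supported in $y$, is empty near $\partial Z$, and ends at $A(z,y)\cap J^N$. Hence $\phi_G\simeq\phi$ rel $\partial Y$.

**Step 2: walls.** To *zoom* a manifold is to pull it back along a map $t\mapsto t_0+\mu t$ from $L$ to $L$, with $\mu>0$. This preserves goodness and is continuous in $(t_0,\mu)$. If $t_0$ is a regular value, it extends continuously to $\mu=0$, where it gives $L$ times the slice at $t_0$.

The critical points of $t$ on $G_z$ are isolated, hence countable. By Sard's theorem on the regular part of the level $t=0$, there is $a\in(-3,-1)$ such that $(0,a)$ is a regular value of $(t,u)$. Then $(t,a)$ is a regular value for all small $t$ and all nearby $z$. Since $Z$ is compact, one zoom at $t_0=0$ gives every $G_z$ a wall. It leaves the homotopy class of $\phi_G$ unchanged.

Now apply §3 with $q=1$, allowing all good fillings.

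**Step 3: each $\mathcal F_a(z)\to\mathcal F_b(z)$ is an equivalence.** Near a wall, $G_z$ is a family of closed manifolds parametrised by $(t,u)$ in a rectangle. After an ambient diffeomorphism preserving $t$ and $u$, we may assume that it is a product near both walls. The inclusion then glues on the piece $V=G_z\cap\{a\le u\le b\}$.

A path of good pieces, fixed near the walls, gives a homotopy of gluing maps. Zooming at a regular value replaces $V$ by $L\times V_0$, where $V_0$ is a compact $(d-1)$-dimensional cobordism in the $u$-direction. Let $\bar V_0$ be its reverse. We claim that gluing $L\times\bar V_0$, followed by translation in $u$, is a homotopy inverse.

Gluing a cylinder is homotopic to the identity, by shrinking its length. Each of $V_0\cup\bar V_0$ and $\bar V_0\cup V_0$ is cobordant rel boundary to a cylinder, via $V_0\times I$. So each is related to a cylinder by a sequence of interior surgeries. It therefore suffices to join $L\times V_1$ to $L\times V_2$ through good pieces whenever $V_1$ and $V_2$ differ by at most one surgery.

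Embed the trace of the surgery as a piece, increasing $N$ if necessary. Arrange that it is a product near the walls, has slices $V_1$ at $t=-1$ and $V_2$ at $t=1$, and that $t$ is Morse with at most one critical point.

If the index $j$ of this point is less than $n$, reflect in $t$, keeping the orientations of the slices. The index becomes $2n-j>n$. In either case we have a good piece with both $V_1$ and $V_2$ as regular slices. Zooming at these two slices gives the required path.

**Step 4: conclusion.** By Lemma 5(b), $Y\times\{1\}\times\mathcal F\to\mathcal E$ is a weak equivalence. Let $Y'=Y\times\{0\}\cup\partial Y\times I$, which is $Y$ with a collar attached. The map $Y'\to\mathcal E$, $z\mapsto(z,\emptyset)$, sends $\partial Y'$ into $Y\times\{1\}\times\mathcal F$. So it is homotopic rel $\partial Y'$ to a map into that subspace.

The last component of the new map is a good family $Y'\to\mathcal F\subset\psi_1$, empty on $\partial Y'$. Applying $\beta$ to the homotopy shows that its scan is homotopic to $\phi_G$ rel boundary. Reparametrising a collar makes the family empty near the boundary. ∎

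## 5. Proof of Theorem 1

**The fibres.** By Lemma 2(d) there is a closed full $d$-manifold. Let $M$ be the union of its handles of index $\le n$, for a self-indexing Morse function. The inclusion of $M$ is $n$-connected, so $M$ is full. Upside down, $M$ is built from $P_0=\partial M$ by handles of index $\ge n$, so $(M,\partial M)$ is $(n-1)$-connected. Use this $P_0$ in §2.

For any $W\in\mathcal M(\emptyset)$, the closed manifold $M\cup W$ is full by Lemma 2(a). Both Gauss maps are $n$-connected, so $M\to M\cup W$ is bijective on $\pi_i$ for $i<n$. Thus every bundle classified by a map to $\mathcal M(\emptyset)$ satisfies (3), once it is capped off with the trivial $M$-bundle.

Let $\mathcal M_f\subset\mathcal M(\emptyset)$ consist of the components with $[M\cup W]=f$. It contains a point $W_0$: apply Lemma 2(d) to the disjoint union of $\bar M$ and a representative of $f$.

**Surjectivity.** We claim that, for every abelian group $\Lambda$, the map
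$$\bar\alpha_*:H_*(\mathcal M_f;\Lambda)\longrightarrow H_*(\Omega^\infty_0\mathbf{MTSO}(d);\Lambda)$$
is onto.

Any homology class of any space is carried by a finite complex. Such a complex is a retract of a closed manifold, namely the double of a regular neighbourhood in Euclidean space. So a class in the target has the form $\phi_*\xi$, where $X$ is a closed manifold, $\xi\in H_p(X;\Lambda)$, and $\phi$ maps $X$ to the basepoint component of $\mathcal T_0=\Omega\mathcal T_1$.

Proposition 6, applied to $X\times I$, gives a good family $G:X\times I\to\psi_1$, empty near the ends, with $\phi_G\simeq\phi$. Walls exist by Sard's theorem. We apply §3 with $q=0$ and $Y=X$.

Embed $M$ in $\{t\le0\}$, cylindrically near its boundary at $t=0$. For each integer $g\ge4$, let $\mathcal F_a^g(z)$ consist of the fillings such that:

* the part in $\{t\le-g\}$ is this copy of $M$, translated by $-g$;
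* the part in $\{-g\le t\le a\}$ is full.

This is the usual embedded model of $\mathcal M(G_z\cap\{t=a\})$. Moving $M$ down by one unit and inserting a fixed copy of $H$ defines maps $\mathcal F^g_a(z)\to\mathcal F^{g+1}_a(z)$. They model $s$ and commute with the local trivialisations.

The part of $G_z$ between two walls is compact and good. A Morse function $C^2$-close to $t$ therefore gives it a handle decomposition with all indices $\ge n$. By Lemma 2(a), raising the wall preserves allowed fillings. By Proposition 3, it is a homology equivalence on the telescopes over $g$. Lemma 5(b) now gives
$$\operatorname*{colim}_gH_*(X\times\{1\}\times\mathcal F^g;\Lambda)\xrightarrow{\ \cong\ }\operatorname*{colim}_gH_*(\mathcal E^g;\Lambda).$$

Embed $M\cup W_0$ as a point $R_4\in\mathcal F^4$, and let $R_g\in\mathcal F^g$ be its stabilisations. They all lie in the bordism class $f$. For large $g$, the class $\xi$ placed on $X\times\{0\}\times\{R_g\}$ is homologous in $\mathcal E^g$ to a class on $X\times\{1\}\times\mathcal F^g$. Let $\eta\in H_p(\mathcal F^g;\Lambda)$ be the projection of the latter. Applying $\beta$ gives
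$$\alpha_*\eta=(\alpha(R_g)*\phi)_*\xi.$$

The right side is supported in the component of $\alpha(R_g)$. So we may discard the parts of $\eta$ on components of $\mathcal F^g\simeq\mathcal M(\emptyset)$ that map elsewhere. The remaining components lie in $\mathcal M_f$, because the class of a manifold in $\pi_0\mathbf{MTSO}(d)$ determines its bordism class. Translating back gives $\bar\alpha_*\eta=\phi_*\xi$, which proves the claim.

**Detection.** We may assume that $c$ is homogeneous, of degree $p$. Put $\Lambda=\mathrm{Hom}(k,\mathbb Q/\mathbb Z)$. The spectrum $\mathbf{MTSO}(d)$ is bounded below and of finite type. By Serre's theory, $\Omega^\infty_0\mathbf{MTSO}(d)$ has finitely generated homology in each degree. Its chain complex is thus equivalent to one that is finitely generated and free in each degree, and so
$$H_p(\Omega^\infty_0\mathbf{MTSO}(d);\Lambda)\cong\mathrm{Hom}\big(H^p(\Omega^\infty_0\mathbf{MTSO}(d);k),\mathbb Q/\mathbb Z\big).$$

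Hence some homology class pairs non-trivially with $c$. By surjectivity, some class on one component of $\mathcal M_f$ pairs non-trivially with $\bar\alpha^*c$. That class is carried by a map from a closed manifold $B$. The smooth bundle classified by this map, capped off with $B\times M$, satisfies (1), (2) and (3). ∎
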